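\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{cleveref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Place}{\textsc{Place}}
\allowdisplaybreaks

\begin{document}
\title{Tight Bounds on the Complexity of Round-Robin Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the query complexity of computing the round-robin allocation of $m$ items to $n$ agents.
We show that $O(nm+m\log m)$ comparison queries suffice for arbitrary preferences, even deterministically, and we give a zero-error randomized algorithm whose expected running time is of the same order.
This improves the $O(nm\log(m/n))$ bound of Li, Manurangsi, Scarlett, and Suksompong and matches their lower bound.
We also prove that uniformly random preferences are as hard as the worst case.
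For noisy comparison or value queries and error probability $\delta$, we prove a lower bound of $\Omega(nm\log(m/\delta))$, which matches the known upper bound.
Our algorithms rely on random sampling and on online learning of the order in which the items are picked.
\end{abstract}

\section{Introduction}

A gallery is closing, and its employees agree to share the unsold prints by choosing one at a time in rotation.
Nobody has a ranking of the hundreds of prints in mind, although everybody can say which of two prints she likes better.
How many such questions does it take to work out who gets what?

The employees are using the \emph{round-robin algorithm}, a standard method in fair division.
It needs only ordinal preferences over single items, and for additive utilities its outcome is envy-free up to one item \cite{CKM19}.
Li, Manurangsi, Scarlett, and Suksompong~\cite{LMSS24} initiated the study of its complexity.
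For $n$ agents and $m$ items, they implemented it with $O(nm\log(m/n))$ comparisons and time, and they showed that $\Omega(nm+m\log m)$ comparisons are needed.
These bounds differ by a factor of order $\log m$ whenever, say, $\log m\le n\le m^{0.99}$.

The lower bound is the cost of scanning the items once for each agent and sorting them \emph{once in total}.
There is reason to doubt that so little can be enough.
Each agent needs a priority queue from which the other agents keep deleting items, and a priority queue cannot make both deleting and finding the maximum cheap \cite{BCR96}.
Can the $n$ queues nevertheless share the cost of a single sort, however the agents' rankings are related?

\begin{table}[t]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Setting} & \textbf{Li et al.~\cite{LMSS24}} & \textbf{This paper}\\ \hline\hline
Noiseless comparisons, & $O(nm\log(m/n))$ & $\Theta(nm+m\log m)$\\
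worst-case preferences & $\Omega(nm+m\log m)$ & (Theorems~\ref{thm:rand} and~\ref{thm:det})\\ \hline
Noiseless comparisons, & $O(nm+m\log m)$ & $\Theta(nm+m\log m)$\\
uniformly random preferences & $\Omega(nm)$ & (Theorem~\ref{thm:uniform})\\ \hline
Noisy comparisons or values, & $O(nm\log(m/\delta))$ & $\Theta(nm\log(m/\delta))$\\
worst-case preferences & $\Omega(nm\log\frac1\delta+m\log\frac m\delta)$ & (Theorem~\ref{thm:noisy})\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Query complexity of round-robin allocation. For noiseless value queries, the tight bound $\Theta(nm)$ was already known \cite{LMSS24}.}
\label{table:summary}
\end{table}

\subsection{Overview of Results}

In \Cref{sec:noiseless}, we answer this question positively.
We first give a randomized algorithm that is always correct and takes expected time $O(nm+m\log m)$ on every instance.
We then show that a deterministic algorithm can do with $O(nm+m\log m)$ comparisons in the worst case.
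Both bounds are optimal in the comparison model for all $n$ and $m$.
We also extend the matching lower bound to uniformly random preferences.

The deterministic algorithm spends exponential time choosing its queries, so we give two efficient variants.
One keeps the running time of Li et al.\ and makes an optimal number of queries when $m\le n^{O(1)}$.
The other runs in polynomial time and makes an optimal number of queries when $n=\Omega(\log^3 m)$.
We do not obtain an algorithm that is both deterministic and optimal in running time.

In \Cref{sec:noisy}, we show that noise rules out any such savings.
An algorithm with error probability $\delta$ needs $\Omega(nm\log(m/\delta))$ noisy comparison or value queries, which is already enough to learn every agent's entire ranking.

Together, these results close all of the gaps in query complexity left by Li et al.; see \Cref{table:summary}.

\subsection{Related Work}

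To our knowledge, the bounds of Li et al.~\cite{LMSS24} are the best previously known for our problem.
Recent papers study the number of comparisons between \emph{bundles} needed to find some fair allocation \cite{LLTZ26a,LLTZ26b}, and the number of noisy queries needed to find an envy-free one \cite{LLSS26}.
Gowda et al.~\cite{GHHK26} considered parallel algorithms and proved that round-robin with a fixed agent order is CC-complete.

Our proofs borrow ideas from several areas.
Solving a random half of the input and using the solution to organize the rest is familiar from the minimum spanning tree algorithm of Karger et al.~\cite{KKT95}.
\Cref{lem:turn} essentially describes round-robin as an equilibrium of a scheduling game with machine-dependent priority lists, a class of games studied by Ravindran Vijayalakshmi et al.~\cite{RST19}.
Our deterministic algorithm applies the weighted majority method \cite{LW94} to permutations, in the spirit of Fredman's work on sorting with partial information \cite{Fre76}.
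Its polynomial-time variant adapts the matrix approach of Hazan et al.~\cite{HKS12} to predicting pairwise orders.
Our noisy lower bound builds on the product-posterior argument that Li et al.\ used for two agents.
For lower bounds on other problems with noisy queries, see \cite{FRPU94,GLX26}.

\section{Preliminaries}

We use the model of Li et al.~\cite{LMSS24}.
The agents are $N=[n]$ and the items are $M=[m]$, where $2\le n\le m$.
Each agent $i$ has distinct nonnegative utilities for the items, and $x\succ_i y$ means that she prefers $x$ to $y$.
Turns $i,i+n,i+2n,\dots$ belong to agent~$i$, and in each of them she picks her favorite unpicked item.
The task is to output the resulting bundles.

A \emph{comparison query} asks whether $x\succ_i y$, and a \emph{value query} asks for one agent's utility for one item.
In the \emph{noisy} models, each answer is corrupted independently with a constant probability $\rho\in(0,1/2)$.
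A corrupted comparison is reversed, and a corrupted value is chosen by an adversary who knows the instance.
The allowed error probability $\delta$ is at most $1/2-c$ for a constant $c>0$.
Preferences are \emph{uniformly random} if the rankings are independent uniform permutations.
We measure time on a word RAM on which a query, or a draw of a uniform integer from a range of size at most $m$, takes constant time.

For $S\subseteq M$ and $j\in M$, consider running round-robin on the items $S\cup\{j\}$.
Let $T_S(j)$ be the turn in which $j$ is picked, and let $o_S(j)$ be the agent who picks it.
For an allocation $A=(A_1,\dots,A_n)$ of any subset of $M$, define
\[
t_i^A(j):=i+n\cdot|\{x\in A_i : x\succ_i j\}|.
\]
This is the turn in which agent $i$ would reach $j$ if she went through $A_i\cup\{j\}$ from best to worst.
For fixed $j$, these $n$ numbers are distinct, as they differ modulo~$n$.

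\begin{lemma}\label{lem:turn}
Let $A$ be the round-robin allocation of $S\subseteq M$, and let $j\in M$.
Then $T_S(j)=\min_{i\in N}t_i^A(j)$, and the minimum is attained at $i=o_S(j)$.
\end{lemma}

\begin{proof}
Let $t=T_S(j)$ and $o=o_S(j)$.
The runs on $S$ and on $S\cup\{j\}$ agree before turn~$t$.
Suppose that agent $i$ has $r_i$ turns before turn $t$.
In each of them she picks an item that she prefers to $j$, so $t_i^A(j)\ge i+nr_i\ge t$.
Agent $o$ prefers $j$ to every other item available in turn $t$.
Hence only her first $r_o$ items are better than $j$, and $t_o^A(j)=o+nr_o=t$. \qed
\end{proof}

\subsection{Range Maxima \& Threshold Search}

\paragraph{Range maxima}
The following data structure is classical.

\begin{lemma}[\cite{BF00,GBT84}]\label{lem:rmq}
Given an agent and an array of $m$ items, one can build, with $O(m)$ time and comparisons, a data structure that returns her favorite item in any given subarray with $O(1)$ time and comparisons.
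\end{lemma}

\paragraph{Threshold search}
Gao et al.~\cite{GGK93} showed that the minimum of $n$ numbers from a universe of size $U$ can be found with $O(n+\log U)$ unary tests.
We include a short proof of the version that we need.

\begin{lemma}\label{lem:threshold}
Let $v_1,\dots,v_n\in[U]$ be distinct and accessible through constant-time tests of the form ``is $v_i\le t$?''.
Then the index of the smallest number can be found in expected time $O(n+\log U)$.
\end{lemma}

\begin{proof}
We maintain a set $C$ that contains the desired index, and an interval $I$ of $2^d$ integers that contains $v_i$ for all $i\in C$.
Initially, $C=[n]$ and $d=\lceil\log_2U\rceil$.
While $c:=|C|\ge2$, choose $i\in C$ uniformly at random.
Halve $I$ a total of $\min\{c,d\}$ times, always keeping the half that contains $v_i$, and call the result $J$.
Test every member of $C$ against both ends of $J$.
If some members have values below $J$, keep only these members and leave $I$ unchanged.
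Otherwise, keep the members with values in $J$ and replace $I$ by $J$.

An iteration takes $O(c)$ time and never increases $c+d$.
With probability at least $1/2$, the value $v_i$ is among the $\lceil c/2\rceil$ smallest in $C$.
When this happens, either $c$ is at least halved or $d$ decreases by $c$.
Thus $c+d$ decreases by at least $c/4$ in expectation, and the expected sum of $c$ over all iterations is at most $4(n+\lceil\log_2U\rceil)$. \qed
\end{proof}

\section{Noiseless Setting}\label{sec:noiseless}

Throughout this section, all queries are answered correctly.

\subsection{Upper Bounds}

Our first result gives the optimal running time.

\begin{theorem}\label{thm:rand}
In the noiseless comparison model, there is a randomized algorithm that always outputs the round-robin allocation and, on every instance, uses $O(nm+m\log m)$ queries and time in expectation.
\end{theorem}

\Cref{alg:sample} predicts the owner of each item from a run on a random half of the items.
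Each agent then sorts only the items predicted for her, which costs $O(m\log m)$ altogether.
If all predictions were right, each sorted list would be consumed from the front, and a turn would need only $n$ range maximum operations.
Wrong predictions leave holes in the lists.
We call a maximal run of consecutive unpicked items within a list a \emph{segment}.

\begin{algorithm}[t]
\caption{Round-robin by sampling}\label{alg:sample}
\textbf{Input}: Agents $N$ and a set $M$ of $m$ items\\
\textbf{Output}: The round-robin allocation of $M$, with each bundle in picking order
\begin{algorithmic}[1]
\IF{$m\le n$}
\RETURN the allocation found by scanning all unpicked items in each turn
\ENDIF
\STATE $R\gets$ a uniformly random subset of $M$ of size $\lfloor m/2\rfloor$
\STATE $B\gets$ the round-robin allocation of $R$, computed recursively
\STATE Use $B$ to compute $o_R(j)$ for every $j\in M$ \label{line:predict}
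\STATE For each $i\in N$, sort $L_i:=\{j\in M:o_R(j)=i\}$ from best to worst for agent $i$ \label{line:sort}
\STATE For each $i\in N$, build the structure of \Cref{lem:rmq} on the array $L_1L_2\cdots L_n$ \label{line:rmq}
\FOR{$t=1,\dots,m$}
\STATE For the agent who owns turn $t$, find her favorite item in each segment
\STATE Give her the best of these items, and split its segment at that item
\ENDFOR
\RETURN the resulting allocation
\end{algorithmic}
\end{algorithm}

Let $A$ be the round-robin allocation of $M$.
We measure the error of the prediction for $j$ by its \emph{delay}
\[
\gamma_R(j):=t^A_{o_R(j)}(j)-T_M(j),
\]
the number of turns by which the predicted owner reaches $j$ too late in the true run.
Delays are nonnegative by \Cref{lem:turn}.
The key fact is that, for any preferences, the average delay is only a constant number of rounds.

\begin{lemma}\label{lem:delay}
If $R\subseteq M$ is a uniformly random set of size $\lfloor m/2\rfloor$, then $\E\bigl[\sum_{j\in M}\gamma_R(j)\bigr]\le6nm$.
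\end{lemma}

\begin{proof}
We first let $R$ be uniformly random of an arbitrary size $s\in[m]$, and bound $f(s):=\E\bigl[\sum_{j\in R}\gamma_R(j)\bigr]$.
Let $B$ be the round-robin allocation of $R$.
Each pair $(x,j)\in A_i\times B_i$ satisfies at most one of $x\succ_ij$ and $j\succ_ix$, so
\[
\sum_{j\in B_i}t_i^A(j)+\sum_{x\in A_i}t_i^B(x)\le i\,(|A_i|+|B_i|)+n|A_i||B_i|.
\]
For $j\in B_i$ we have $t_i^A(j)=T_M(j)+\gamma_R(j)$, and \Cref{lem:turn} gives $t_i^B(x)\ge T_R(x)$.
Summing over $i$ and using $n|A_i|\le m+n$, we obtain
\begin{align}
\sum_{j\in R}\gamma_R(j)+\sum_{j\in R}T_M(j)+\sum_{x\in M}T_R(x)
&\le n(m+s)+(m+n)s\nonumber\\
&\le ms+3nm.\label{eq:pairs}
\end{align}

The second sum in \eqref{eq:pairs} has expectation $s(m+1)/2\ge ms/2$.
In the third sum, the items of $R$ contribute exactly $s(s+1)/2$.
For the other items, we use the following observation.
\begin{itemize}
\item[$(*)$] If $s<m$ and $x$ is uniform in $M\setminus R$, then $R\cup\{x\}$ is a uniform set of size $s+1$, and given this set, $x$ is a uniform member of it.
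\end{itemize}
By $(*)$, the items outside $R$ contribute $(m-s)(s+2)/2$ in expectation.
So the third sum also has expectation at least $ms/2$, and \eqref{eq:pairs} yields $f(s)\le3nm$.

Now let $s=\lfloor m/2\rfloor$, so that $m-s\le s+1$.
Since $\gamma_R(x)=\gamma_{R\cup\{x\}}(x)$, a second use of $(*)$ gives
\[
\E\Bigl[\sum_{j\in M}\gamma_R(j)\Bigr]=f(s)+\frac{m-s}{s+1}\,f(s+1)\le6nm,
\]
as claimed. \qed
\end{proof}

\begin{proof}[of \Cref{thm:rand}]
The segments partition the unpicked items, so \Cref{alg:sample} carries out every turn correctly.
It remains to bound the time, which also bounds the number of queries.

By \Cref{lem:turn}, Line~\ref{line:predict} asks for the index of the smallest of the numbers $t_i^B(j)\in[n(m+1)]$.
To test whether $t_i^B(j)\le t$, let $q=\lfloor(t-i)/n\rfloor$.
The answer is no if $q<0$ and yes if $q\ge|B_i|$.
Otherwise, it is yes exactly when agent $i$ does not prefer the $(q+1)$-th item of $B_i$ to $j$, because the picking order of $B_i$ is also her preference order.
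A test therefore takes constant time, and by \Cref{lem:threshold}, Line~\ref{line:predict} takes expected time $O(nm+m\log m)$.
Lines~\ref{line:sort} and~\ref{line:rmq} take time $O(m\log m)$ and $O(nm)$, respectively.

We keep the segments in a linked list, so that a turn takes time proportional to their number.
At the start of turn $t$, at most $n$ segments reach the end of a list.
Any other segment ends with an unpicked item $x$ that is followed, in the same list $L_i$, by a picked item $j$.
We charge the segment to $j$.
Since $x\succ_ij$, \Cref{lem:turn} gives
\[
T_M(j)<t\le T_M(x)\le t_i^A(x)\le t_i^A(j)=T_M(j)+\gamma_R(j).
\]
Hence $j$ is charged in at most $\gamma_R(j)$ turns, and at most once per turn.
By \Cref{lem:delay}, the expected number of segments, summed over all turns, is at most $7nm$.

The worst-case expected time $W(m)$ thus satisfies $W(m)\le W(\lfloor m/2\rfloor)+O(nm+m\log m)$ for $m>n$, and $W(m)=O(nm)$ for $m\le n$.
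It follows that $W(m)=O(nm+m\log m)$. \qed
\end{proof}

Reading all utilities in advance gives the same running time for value queries.

\begin{corollary}
In the noiseless value model, the round-robin allocation can be computed without error using $nm$ queries and expected time $O(nm+m\log m)$.
\end{corollary}

Next, we show that the optimal number of comparisons can be attained without randomness.

\begin{theorem}\label{thm:det}
In the noiseless comparison model, there is a deterministic algorithm that outputs the round-robin allocation using at most $12nm+10m\log_2m$ queries.
\end{theorem}

We solve a more general problem.
\emph{Elements} are inserted and later deleted, one at a time, and are \emph{live} in between.
Each agent ranks the live elements strictly, and her order of two live elements never changes.
We wish to know every agent's favorite live element at all times.

The agents share a \emph{forecast}.
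For each pair of live elements, it specifies exactly one of $x\to y$ and $y\to x$, where $x\to y$ is read as ``$x$ will be deleted before $y$''.
The forecast need not be transitive.
Each agent $i$ keeps a \emph{chain} $c_1\succ_i\dots\succ_ic_r$ of live elements.
Every other live element is \emph{attached} to a live element that she prefers to it.
Thus $c_1$ is her favorite.

When $x$ is inserted, each agent $i$ calls $\Place(i,x)$, shown as \Cref{alg:place}.
When $y$ is deleted, each agent removes $y$ from her structure, detaches the elements that were attached to $y$, and places them one by one.
An attachment is undone only when one of its two elements is deleted.

\begin{algorithm}[t]
\caption{$\Place(i,x)$, where $c_1,\dots,c_r$ denotes the current chain of agent $i$}\label{alg:place}
\begin{algorithmic}[1]
\LOOP
\STATE Find $\ell\in\{0,\dots,r\}$ with $c_\ell\to x\to c_{\ell+1}$, treating $c_0\to x$ and $x\to c_{r+1}$ as true \label{line:find}
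\IF{$\ell<r$ and $c_{\ell+1}\succ_ix$}
\STATE Attach $x$ to $c_{\ell+1}$, update the forecast, and stop
\ELSIF{$\ell>0$ and $x\succ_ic_\ell$}
\STATE Remove $c_\ell$ from the chain, attach it to $x$, and update the forecast
\ELSE
\STATE Insert $x$ into the chain after its first $\ell$ elements, and stop
\ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

The index in Line~\ref{line:find} exists, and it can be found without queries by a binary search that maintains indices $a<a'$ with $c_a\to x\to c_{a'}$.
The procedure keeps the chain sorted.
It terminates because every iteration but the last shortens the chain.
Note that \emph{whenever an element $x$ is attached to an element $y$, the current forecast says $x\to y$}.
We call this attachment \emph{good} if $x$ is in fact deleted before $y$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:attach}
Suppose that $V$ elements are inserted and that the agents make $K$ attachments in total.
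Then at most $nV$ attachments are good.
Moreover, $\Place$ performs at most $nV+2K$ iterations in total, each with at most two queries.
\end{lemma}

\begin{proof}
A good attachment of $x$ lasts until $x$ is deleted, so each agent makes at most one for each $x$.
Insertions cause $nV$ calls to $\Place$, and every other call is caused by undoing an attachment.
Hence there are at most $nV+K$ calls.
Finally, every iteration that does not end its call creates an attachment. \qed
\end{proof}

It therefore suffices to update the forecast so that a constant fraction of the attachments are good, up to an additive term, whatever the deletion order is.

\begin{proof}[of \Cref{thm:det}]
Insert all $m$ items.
In each turn, give the picking agent the first item of her chain and delete that item.

For the forecast, assign a weight, initially $1$, to each of the $m!$ orders of the items.
Set $x\to y$ if the orders with $x$ before $y$ carry more than half of the total weight, breaking ties by item index.
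When $x$ is attached to $y$, halve the weight of every order that has $x$ before $y$.

Since $x\to y$ held at that moment, each attachment multiplies the total weight by at most $3/4$.
The true deletion order loses weight only at good attachments, so by \Cref{lem:attach} its weight is always at least $2^{-nm}$.
Therefore $2^{-nm}\le m!\,(3/4)^K$.
As $\log_2(4/3)>0.4$, we get $K\le2.5\,(nm+m\log_2m)$.
By \Cref{lem:attach}, the number of queries is at most $2nm+4K\le12nm+10m\log_2m$. \qed
\end{proof}

This proof does not use the cyclic order of the turns, so it applies to any picking sequence, even one that is revealed online.
Maintaining the weights takes exponential time, but other forecasts give efficient algorithms.

\begin{theorem}\label{thm:efficient}
In the noiseless comparison model, the round-robin allocation can be computed deterministically
\begin{itemize}
\item[(a)] with $O(nm\log m/\log n)$ queries in time $O(nm\log(2m/n))$;
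\item[(b)] with $O(nm+m\log^3m)$ queries in polynomial time.
\end{itemize}
\end{theorem}

\begin{proof}
(a) First suppose that at most $b$ elements are live at any time, where $2\le b\le n$.
Orient new pairs arbitrarily, and reverse $x\to y$ whenever some agent attaches $x$ to $y$.
The attachments on any one pair then alternate between good and bad.
At most $bV$ pairs are ever live together, so $K\le2nV+bV\le3nV$ by \Cref{lem:attach}.
If the chains are stored in balanced search trees, the structure uses $O(nV)$ queries and $O(nV\log b)$ time.

The case $m=n$ is handled by scanning, so let $k=\lceil m/n\rceil\ge2$, $b=\min\{n,k\}$, and $h=\lceil\log_bk\rceil$.
Split the items into $n$ groups of size at most $k$.
Make each group the leaf set of a tree of depth $h$ in which every node has at most $b$ children.
Each internal node runs a copy of the structure above, with one live element for each child that has an unpicked item in its subtree.
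An agent ranks these elements by her favorite unpicked items in the respective subtrees, which we record when the element is inserted.

In each turn, the picking agent compares her favorites at the roots, at cost $O(n)$.
We then walk up from the picked leaf.
At each node on the way, we delete the element of the affected child and, if that child still has unpicked items, insert a new element for it.
A child with $d$ leaves gives rise to $d$ elements over time, so each level of the forest sees $m$ elements in total.
We thus use $O(nmh)$ queries and $O(nmh\log b)$ time.
The claim follows because $h=O(\log m/\log n)$ and $h\log b\le2\log k$.

(b) We use the algorithm of \Cref{thm:det} with a different forecast.
Let $\Lambda=\lceil\log_2m\rceil$, $\eta=1/(2\Lambda)$, and $\iota=\sqrt{-1}$, and let $e_1,\dots,e_m$ be the standard basis of $\mathbb{C}^m$.
For $x\ne y$, the Hermitian matrix $J_{xy}:=\iota(e_xe_y^\top-e_ye_x^\top)$ satisfies $J_{yx}=-J_{xy}$ and $J_{xy}^2=e_xe_x^\top+e_ye_y^\top$.
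Start with $H=0$, and add $\eta J_{xy}-\eta^2J_{xy}^2$ to $H$ whenever $x$ is attached to $y$.

Let $K^*$ be an integer of order $nm+m\log^3m$ with $K^*>4nm+2\Lambda^2m\ln(2m)$.
We orient each pair as $x\to y$ in such a way that $\tr(e^HJ_{xy})\le1/K^*$.
This is possible because $J_{yx}=-J_{xy}$, and it requires the trace only up to an additive error of $1/K^*$.
While there have been at most $K^*$ attachments, we have $\|H\|\le K^*$, so a truncated Taylor series achieves this accuracy in polynomial time.

The Golden--Thompson inequality \cite{Bha97} states that $\tr e^{H+H'}\le\tr(e^He^{H'})$ for Hermitian $H,H'$.
Since $e^{u-u^2}\le1+u$ for $|u|\le1/2$, it gives
\[
\tr e^{H+\eta J_{xy}-\eta^2J_{xy}^2}\le\tr\bigl(e^H(I+\eta J_{xy})\bigr)\le\tr e^H+1/K^*.
\]
Hence, after $K\le K^*$ attachments, $\tr e^H\le2m$, and so $z^*Hz\le\|z\|^2\ln(2m)$ for every vector $z$.

Now halve the true deletion order recursively.
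This gives $\Lambda$ levels of splits $(X,Y)$, where $X$ is deleted before $Y$, and every pair of items is separated by exactly one split.
For a split $(X,Y)$, let $z$ equal $1$ on $X$, $\iota$ on $Y$, and $0$ elsewhere.
Then $z^*J_{xy}z$ is $-2$ if $(x,y)\in X\times Y$, is $2$ if $(x,y)\in Y\times X$, and is $0$ otherwise.
Also, $z^*J_{xy}^2z=|z_x|^2+|z_y|^2$.
If $K_0\le nm$ of the $K$ attachments are good, then summing $z^*Hz$ over all splits gives
\[
2\eta(K-2K_0)-2\eta^2\Lambda K\le\Lambda m\ln(2m).
\]
This rearranges to $K\le4K_0+2\Lambda^2m\ln(2m)<K^*$.
So the number of attachments never reaches $K^*$, and \Cref{lem:attach} completes the proof. \qed
\end{proof}

\subsection{Lower Bounds}

Li et al.~\cite{LMSS24} proved that an algorithm with success probability $2/3$ needs $\Omega(nm)$ expected comparisons for uniformly random preferences, and $\Omega(m\log m)$ for identical preferences.
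Theorems~\ref{thm:rand} and~\ref{thm:det} are therefore optimal.
We now show that the second bound also holds for uniformly random preferences, even though the algorithm does not have to output the order of the picks.

\begin{theorem}\label{thm:uniform}
In the noiseless comparison model, any algorithm that outputs the round-robin allocation with probability at least $2/3$ on every instance makes $\Omega(nm+m\log m)$ queries in expectation on uniformly random preferences.
\end{theorem}

In view of the $\Omega(nm)$ bound, we may assume that $n\le\log_2m$ and that $m$ is large.
Generate the preferences from independent uniform \emph{scores} $v_a(j)\in[0,1)$ for $a\in N$ and $j\in M$, with lower scores preferred.
Let $A$ be the round-robin allocation and $Q$ the expected number of queries.
Fix an agent $i$ who receives at most $Q/n$ queries in expectation.
Set
\[
d=\lfloor0.1\log_2m\rfloor,\quad w=2^{-d},\quad D=\lceil m^{0.2}\rceil,\quad \kappa=\Bigl\lfloor\frac1{8nw}\Bigr\rfloor\ge\frac1{16nw}.
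\]
The \emph{cells} are the intervals $[(c-1)w,cw)$ for $c\in[\kappa]$, and we divide each cell into three equal \emph{thirds}.
We say that an interval contains an item $j$ if it contains $v_i(j)$.
The next lemma shows that in every third, agent $i$ narrowly misses some item.

\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, every third of every cell contains
(i)~at least $mw/8$ items of $A_i$, and
(ii)~an item $x\notin A_i$ with $t_i^A(x)-T_M(x)\le nD$.
\end{lemma}

\begin{proof}
By a Chernoff bound, with probability $1-o(1)$ every third contains between $mw/4$ and $mw/2$ items.
Fix scores of agent $i$ with this property.
The cells then contain at most $3m/(16n)$ items.
These are her favorite items, so they are all picked within the first $3m/16$ turns.
Conditioned on the earlier picks, the pick of any other agent is uniform among the unpicked items, because the conditioning is invariant under permuting that agent's scores for those items.

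Let $X$ be the set of items in one third.
In each of the first $3m/16$ turns, the conditional probability that an agent other than $i$ picks from $X$ is at most $16|X|/(13m)$.
The number of such picks is thus dominated by a binomial variable with mean at most $3|X|/13$.
It exceeds $|X|/2$ with probability $e^{-\Omega(mw)}$, and otherwise (i) holds.

Call a turn of another agent \emph{critical} if the $D$ unpicked items that agent $i$ likes best all belong to $X$.
If agent $i$ picks from $X$ and does so at least $D$ more times later, then the next turn is critical.
So (i) implies that there are at least $mw/8-D\ge mw/16$ critical turns.
In a critical turn, one of the $D$ items is picked with conditional probability at least $D/m$.
The probability that there are $mw/16$ critical turns and this never happens is at most $e^{-Dw/16}\le e^{-m^{0.1}/16}$.
If it happens for an item $x$, then agent $i$ afterwards gets at most $D-1$ items that she prefers to $x$, which gives $t_i^A(x)\le T_M(x)+nD$.
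A union bound over the $3\kappa\le m$ thirds finishes the proof. \qed
\end{proof}

\begin{proof}[of \Cref{thm:uniform}]
Suppose that $Q\le md/2048$.
We reveal the random input gradually, starting with the algorithm's coins and the scores of all agents other than $i$.
The scores of agent $i$ are revealed bit by bit.
To answer a comparison, we repeatedly reveal the next bit of whichever of the two scores has fewer known bits (breaking ties arbitrarily), until the known bits differ in some position.
When the numbers of known bits are unequal, the next bit settles the comparison with probability $1/2$.
This is the case in at least every second step, so a query reveals at most four bits in conditional expectation.

Let $\hat A$ be the output allocation.
Call an item \emph{deep} if more than $d$ of its bits have been revealed at termination, and let $Z$ be the number of deep items.
Then $\E[Z]\le4Q/(nd)\le m/(512n)$, so $Z\le m/(256n)$ with probability at least $1/2$.

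Next, reveal the first $d$ bits of every item that is not deep.
The scores of these items are now independent and uniform in known intervals of length $w$.
Let $I$ be the first cell with the fewest deep items.
Let $F$ be the set of items of $\hat A_i$ that are not deep and lie in the first or last third of $I$.
Reveal $F$ and the scores of all items outside $F$.
Given everything revealed, the number $U$ of items of $F$ in the first third of $I$ is distributed as $\mathrm{Binomial}(|F|,1/2)$.

For an item $x\notin\hat A_i$ in the middle third of $I$, let $g(x)=t_i^{\hat A}(x)-t_a^{\hat A}(x)$, where $a$ is the agent with $x\in\hat A_a$.
Agent $i$ prefers exactly $U$ items of $F$ to $x$.
Hence $g(x)-nU$ is determined by the revealed information, and so is $\min_xg(x)-nU$ if at least one such $x$ exists.

Consider the event that $\hat A=A$, that $Z\le m/(256n)$, and that the conclusion of \Cref{lem:typical} holds.
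On this event, $I$ contains at most $Z/\kappa\le mw/16$ deep items, so $|F|\ge mw/8$ by (i).
Moreover, $0\le\min_xg(x)\le nD$ by \Cref{lem:turn} and (ii).
This confines $U$ to a set of at most $D+1$ values that is determined by the revealed information.
Each value has probability $O(|F|^{-1/2})$, so the event has probability $O(D/\sqrt{mw})=o(1)$.
The algorithm therefore succeeds with probability at most $1/2+o(1)$, a contradiction.
We conclude that $Q>md/2048=\Omega(m\log m)$. \qed
\end{proof}

\section{Noisy Setting}\label{sec:noisy}

For both types of noisy queries, Li et al.~\cite{LMSS24} showed that $O(nm\log(m/\delta))$ queries are sufficient and that $\Omega(nm\log(1/\delta)+m\log(m/\delta))$ are necessary in expectation.
They raised the possibility that their upper bound is optimal.
We confirm this for all values of the parameters.

\begin{theorem}\label{thm:noisy}
In both the noisy comparison model and the noisy value model, any algorithm that outputs the round-robin allocation with probability at least $1-\delta$ on every instance makes $\Omega(nm\log(m/\delta))$ queries in expectation on some instance.
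\end{theorem}

The idea is to embed $\Omega(m)$ independent search problems, each with $\Omega(n)$ candidates, so that most of them must be solved with error probability $O(1/m)$.

\begin{proof}
Given the known $\Omega(nm\log(1/\delta))$ bound, it suffices to show that success probability $1/2$ requires $\Omega(nm\log m)$ queries when $m$ is large.

\paragraph{The instances.}
Let $h=\lceil n/9\rceil$ and $s=n-h$, so that $s\ge n/2$ and $h-1\le s/8$.
Form $\lfloor m/n\rfloor$ \emph{blocks} of $n$ items.
All agents rank the blocks in the same order and put the leftover items last, so the $r$-th round allocates the $r$-th block.
In each block, we designate distinct \emph{default} items for agents $1,\dots,h$ and call the other $s$ items the \emph{pool}.
Fix base utilities that respect the order of the blocks and make each default item its agent's favorite within the block.

A \emph{gadget} $g$ is a pair consisting of a block and an agent $i_g\le h$.
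There are $G=h\lfloor m/n\rfloor\ge m/18$ gadgets.
Each gadget has an independent random state $z_g$, which equals $0$ with probability $15/16$ and equals each pool item of its block with probability $1/(16s)$.
If $z_g=p\ne0$, we raise the utility of $i_g$ for $p$ to a fixed value just above that of her default item.
The round-robin allocation then obeys the following rule.
\begin{itemize}
\item[$(\dagger)$] From the block of $g$, agent $i_g$ receives $z_g$ if $z_g\ne0$ and no agent before her receives $z_g$. Otherwise, she receives her default item.
\end{itemize}
For value queries, the utility of $i_g$ for a pool item has two possible values, and the adversary reports the wrong one whenever it can.
It leaves all other values unchanged.

\paragraph{The posterior.}
Let $Q$ be the expected number of queries on this random instance, and let $\lambda=(1-\rho)/\rho$.
Condition on the full transcript, including the algorithm's coins.
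In both models, the distribution of each answer depends on at most one state.
The likelihood therefore factorizes over the gadgets, and the states remain independent.
Let $\mu_g$ be the posterior distribution of $z_g$.
For a pool item $p$ of the block of $g$, let $q_{g,p}$ be the number of queries that involve both $i_g$ and $p$.
Changing $z_g$ from $0$ to $p$ affects only these queries, and it multiplies the likelihood of each of their answers by at least $1/\lambda$.
Hence
\begin{equation}\label{eq:posterior}
\mu_g(p)\ge\mu_g(0)\cdot\frac{\lambda^{-q_{g,p}}}{15s}.
\end{equation}
We have $\E[\sum_{g,p}q_{g,p}]\le2Q$ and $\E[\sum_g(1-\mu_g(0))]=G/16$.
By Markov's inequality, with probability at least $3/4$ the transcript satisfies
\begin{equation}\label{eq:transcript}
\sum_{g,p}q_{g,p}\le16Q\qquad\text{and}\qquad\sum_g\mu_g(0)\ge\frac G2.
\end{equation}

\paragraph{The error probability.}
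Fix a transcript that satisfies \eqref{eq:transcript}.
We may assume that its output gives every agent exactly one item from each block, since the output is certainly wrong otherwise.
Let $\theta=128Q/(Gs)$.
Call a pair $(g,p)$ \emph{free} if $q_{g,p}\le\theta$ and the output does not give $p$ to an agent before $i_g$.
Of the $Gs$ pairs, at most $Gs/8$ violate the first condition, and at most $G(h-1)\le Gs/8$ violate the second.
Therefore
\begin{equation}\label{eq:free}
\sum_{(g,p)\text{ free}}\mu_g(0)\ge\frac{Gs}2-\frac{Gs}4=\frac{Gs}4.
\end{equation}

Whether the output obeys $(\dagger)$ at $g$ depends only on $z_g$.
Let $\varepsilon_g$ be the posterior probability that it does not.
If the output does not give $i_g$ her default item, then $\varepsilon_g\ge\mu_g(0)$.
If it does, then $(\dagger)$ fails whenever $z_g=p$ for a free pair $(g,p)$, and we can apply \eqref{eq:posterior}.
In both cases,
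\[
\varepsilon_g\ge\sum_{p:\,(g,p)\text{ free}}\mu_g(0)\cdot\frac{\lambda^{-\theta}}{15s}.
\]
Together with \eqref{eq:free}, this gives $\sum_g\varepsilon_g\ge G\lambda^{-\theta}/60$.
By independence, the output is correct with posterior probability at most $\prod_g(1-\varepsilon_g)\le\exp(-G\lambda^{-\theta}/60)$.

Averaging over transcripts, we get $1/2\le1/4+\exp(-G\lambda^{-\theta}/60)$, so $G\lambda^{-\theta}\le60\ln4<84$.
It follows that
\[
Q=\frac{Gs}{128}\,\theta\ge\frac{Gs}{128}\log_\lambda\frac G{84}=\Omega(nm\log m),
\]
and some instance in the support requires at least this many queries in expectation. \qed
\end{proof}

\section{Conclusion and Future Directions}

We have shown that the round-robin allocation takes $\Theta(nm+m\log m)$ noiseless comparisons, both in the worst case and on average, and $\Theta(nm\log(m/\delta))$ noisy queries.
The main remaining question is whether the running time $O(nm+m\log m)$ can be achieved deterministically.
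By \Cref{thm:det}, no lower bound on comparisons can rule this out.
A first step would be a polynomial-time forecast that replaces the term $m\log^3m$ in \Cref{thm:efficient}(b) by $m\log m$.
It would also be interesting to extend \Cref{thm:rand} to picking sequences that are revealed online, where a sample cannot be run in advance.

\end{document}
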